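\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{quest}[theo]{Question}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{Theorem}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{remark}
\newtheorem{rk}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\gmax}{g_{\max}}
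\newcommand{\bleft}{b_{\mathrm{left}}}
\newcommand{\bright}{b_{\mathrm{right}}}
\DeclareMathOperator{\codeg}{codeg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sk}{sk}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\SL}{\mathrm{SL}}

\title{Göttsche-Schroeter invariants as characters of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mével proved that the refined count of floor diagrams of genus $g$ attached to a pairing of the $n$ marks depends only on the number of pairs. The count is thus a class function on the involutions of $\Sym_n$. We show that it is a graded virtual character, for every $h$-transverse polygon and every genus, outside an explicit family of cases in which this is false. We also prove, without any hypothesis, that its coefficient of codegree $i$ is a polynomial of degree at most $i$ in the number of pairs.

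For rational curves on toric del Pezzo surfaces we obtain a true representation of $\Sym_n\times\SL_2$. The Gromov-Witten, Welschinger, Block-Göttsche and Göttsche-Schroeter invariants are all values of its character.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Enumerative geometry}

A lattice polygon $\Delta$ determines a toric surface and a linear system on it. Let $y(\Delta)$ be its lattice perimeter. One counts the curves of genus $g$ in this system through $n=y(\Delta)-1+g$ general points. Over the reals, complex conjugation permutes these points as a product of $s$ disjoint transpositions. For rational curves on a toric del Pezzo surface, Welschinger's signed count \cite{Wel} depends on the points only through $s$. It is therefore a class function on the involutions of the symmetric group $\Sym_n$, and one may ask whether it comes from a representation.

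Several results in genus $0$ point in this direction. Bethea and Wickelgren count rational plane cubics in a representation ring \cite{BW}. Brugallé, Rau and Wickelgren write Welschinger invariants as integer combinations of the functions $2^k\binom{\lfloor n/2\rfloor-s}{k}$ \cite{BRW}. McDuff and Siegel let the point conditions collide, and expand Gromov-Witten invariants in tangency counts indexed by partitions \cite{MS}. Their formula has the shape of a decomposition into permutation modules.

\subsection{Refined invariants}

The tropical counts of Block and Göttsche \cite{BG,IM} are Laurent polynomials in $q$, which give complex counts at $q=1$ and real ones at $q=-1$. Göttsche and Schroeter introduced the parameter $s$ in genus $0$ \cite{GS}. Brugallé and Jaramillo Puentes compute the resulting invariant with floor diagrams, after choosing a set $S$ of $s$ disjoint pairs $\{i,i+1\}\subset\{1,\dots,n\}$, called a pairing \cite{BJP}.

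The same sum $G_g(\Delta,S)$ makes sense in any genus. The main theorem of Mével \cite{Mev} states that it depends only on $s$, and a tropical counterpart is due to Shustin and Sinichkin \cite{SS}. Mével also shows that the coefficient of codegree $i$ is a polynomial of degree at most $i$ in $s$ if the bottom side of $\Delta$ has length at least $2i$. He observes on examples that this persists without the hypothesis.

\subsection{Results of this paper}

Let $\sigma_S\in\Sym_n$ be the product of the transpositions in $S$. Mével's theorem says that $G_g(\Delta,S)$ depends only on the conjugacy class of $\sigma_S$. We first describe this dependence, in the same generality. Put $r=\lfloor n/2\rfloor$, and let $\gmax$ be the number of interior lattice points of $\Delta$. Call $(\Delta,g)$ \emph{exceptional} if $\Delta=2\Delta'$ for a lattice polygon $\Delta'$, if $g=2g'-1$ is odd, and if the Block-Göttsche invariant $G_{g'}(\Delta',0)$ has an odd coefficient.

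\begin{named}{Theorem \ref{theo-expansion}}
Let $\Delta$ be $h$-transverse and $g\in\N$. For every pairing $S$ of order $s$,
\[ G_g(\Delta,S)=\sum_{k=0}^r 2^k\binom{r-s}{k}\,b_k(q), \]
where $b_k$ is independent of $S$, has non-negative coefficients, and has degree at most $\gmax-g-k$. All these coefficients are integers if and only if $(\Delta,g)$ is not exceptional.
\end{named}

\begin{named}{Corollaries \ref{coro-poly} and \ref{coro-char}}
For every $i$, the coefficient of codegree $i$ of $G_g(\Delta,S)$ is a polynomial of degree at most $i$ in $s$. The function $\sigma_S\mapsto G_g(\Delta,S)$ extends to a graded virtual character of $\Sym_n$ if and only if $(\Delta,g)$ is not exceptional.
\end{named}

Plane sextics of genus $1$ are an exceptional case. Our second theorem removes the word ``virtual'' for rational curves on toric del Pezzo surfaces.

\begin{named}{Theorem \ref{theo-rep}}
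Let $\Delta$ be a del Pezzo polygon and $n=y(\Delta)-1$. There is a finite-dimensional representation $V_\Delta$ of $\Sym_n\times\SL_2(\mathbb C)$ such that, for every pairing $S$,
\[ G_0(\Delta,S)=\tr\big((\sigma_S,\mathrm{diag}(q^{1/2},q^{-1/2})),V_\Delta\big). \]
Its restriction to $\Sym_n$ is a direct sum of Young permutation modules.
\end{named}

Thus $\dim V_\Delta$ is the Gromov-Witten invariant, and the Welschinger invariants are the traces at $q^{1/2}=\sqrt{-1}$. The last assertion, which concerns only $q=1$, is the counterpart of the formula of \cite{MS}. We do not know whether true representations exist in all non-exceptional cases, see question \ref{quest}.

The proof of theorem \ref{theo-expansion} is combinatorial and takes Mével's theorem as an input. The proof of theorem \ref{theo-rep} uses scattering diagrams \cite{KS}. Marked points emit walls, as in the work of Gross \cite{Gro} and Overholser \cite{Ove}, and we place them on an affine surface with parallel ends, as in \cite{CPS,Bou}. We then prove an equivariant form of the positivity theorem of Davison and Mandel \cite{DMa}, using the work of Davison and Meinhardt \cite{DMe}. A closely related equivariant use of \cite{DMe} appears in \cite[section 4]{Tan}.

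\section{Floor diagrams and refined invariants}

\subsection{Floor diagrams}

We use the notations of \cite{Mev}. Polygons are convex lattice polygons of dimension two, taken up to translation. A polygon $\Delta$ is \emph{$h$-transverse} if its primitive outward normals have the form $(0,\pm1)$ or $(\pm1,k)$. Let $a$ be its height, and $e^{-\infty}$, $e^{+\infty}$ the lengths of its bottom and top horizontal sides. The multiset $\bleft$ (resp. $\bright$) contains $k$ with multiplicity the lattice length of the side with normal $(-1,k)$ (resp. $(1,k)$).

A \emph{floor diagram} $\D$ for $(\Delta,g)$ is a connected oriented graph without oriented cycles, of first Betti number $g$, with $a$ vertices, $e^{-\infty}$ incoming unbounded edges and $e^{+\infty}$ outgoing ones. Each edge has a positive integer weight $w(e)$, equal to $1$ if $e$ is unbounded. The entries of $\bleft$ and $\bright$ are distributed among the vertices, so that each vertex $v$ receives one entry $L(v)$ and one entry $R(v)$. The weight entering $v$ minus the weight leaving $v$ must be $L(v)+R(v)$. We set
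\[ \deg\D=\sum_e(w(e)-1),\qquad \codeg\D=\gmax-g-\deg\D . \]
The vertices and edges are the $n$ \emph{elements} of $\D$. A \emph{marking} $m$ is a bijection from the elements to $\{1,\dots,n\}$ which increases along oriented paths.

\subsection{Refined invariants}

Write $[w]=(q^{w/2}-q^{-w/2})/(q^{1/2}-q^{-1/2})$ and $[w]_2=[w](q^2)$. For a pair $\alpha=\{i,i+1\}$ we call $m^{-1}(\alpha)$ a \emph{block}, and give it a factor:
\begin{itemize}
\item $[w]_2$ if it consists of an edge of weight $w$ and an adjacent vertex;
\item $[w][w'][w+w']/[2]$ if it consists of two edges of weights $w,w'$ which enter the same vertex or leave the same vertex;
\item $0$ otherwise.
\end{itemize}
The block is \emph{compatible} in the first two cases. The multiplicity $\mu_S(\D,m)$ is the product of the factors of the blocks of $S$, and of $[w(e)]^2$ over the remaining edges. Its sum over the isomorphism classes of marked floor diagrams is $G_g(\Delta,S)$.

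\begin{theo}[\cite{Mev}]\label{theo-mevel}
The sum $G_g(\Delta,S)$ depends on $S$ only through $s=|S|$.
\end{theo}

We denote it by $G_g(\Delta,s)$. Its coefficient of codegree $i$, that is of $q^{\gmax-g-i}$, is written $\langle G_g(\Delta,s)\rangle_i$.

In genus $0$ we also need the tropical description. Fix $n-s$ generic points of $\R^2$, and call $s$ of them double. Consider the parametrized rational tropical curves with Newton polygon $\Delta$ and ends of weight $1$ which pass through all the points, with a marked trivalent vertex at each double point. The edges at such a vertex may be collinear. These curves are trivalent and finite in number, and each component of the complement of the marked points contains exactly one end. Let $a_V$ be the absolute value of the determinant of two of the weighted edge directions at a vertex $V$.

\begin{theo}[{\cite{GS}, \cite[theorem 2.13]{BJP}}]\label{theo-trop}
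Summing over these curves, one has
\[ G_0(\Delta,s)=\sum_C\frac1{|\mathrm{Aut}\,C|}\prod_{V\text{ unmarked}}[a_V]\prod_{V\text{ marked}}\frac{q^{a_V/2}+q^{-a_V/2}}{[2]} . \]
\end{theo}

\section{Characters in any genus}

\subsection{The dependence on the pairing}

Put $\beta_k(s)=2^k\binom{r-s}{k}$. Any function $G$ on $\{0,\dots,r\}$ has a unique expansion $\sum_{k=0}^r b_k\beta_k$, given by
\begin{equation}\label{eq-bk}
b_k=2^{-k}\sum_{j=0}^k(-1)^{k-j}\binom kj G(r-j).
\end{equation}

\begin{theo}\label{theo-expansion}
Let $\Delta$ be $h$-transverse and $g\in\N$, and write $G_g(\Delta,s)=\sum_k b_k(q)\beta_k(s)$.
\begin{enumerate}
\item Each $b_k$ has non-negative coefficients and degree at most $\gmax-g-k$.
\item One has $b_k\in\N[q^{\pm1}]$, except possibly when $\Delta=2\Delta'$, $g=2g'-1$ and $k=r=n/2$. In that case $2b_r\in\N[q^{\pm1}]$ and
\[ 2b_r(q)\equiv G_{g'}(\Delta',0)(q^2)\pmod 2 . \]
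\end{enumerate}
\end{theo}

The bound on the degree rests on the following lemma.

\begin{lem}\label{lem-codeg}
For any marked floor diagram $(\D,m)$ and any pairing $S$, at most $\codeg\D$ blocks of $S$ are incompatible.
\end{lem}

\begin{proof}
Order the vertices by their marks, and place the missing endpoints of unbounded edges at $\pm\infty$. An edge \emph{skips} the vertices lying strictly between its endpoints. Let $\sk(e)$ be their number.

Let $W_j$ be the width of $\Delta$ at height $j$ above its bottom. It equals $e^{-\infty}$ minus the sum of the $j$ smallest entries of $\bleft$ and the $j$ smallest entries of $\bright$. Hence the edges passing between the $j$-th and the $(j+1)$-th vertex have total weight at most $W_j$. Sum this over $1\le j\le a-1$. Since $\sum_j(W_j-1)=\gmax$ and there are $a-1+g$ bounded edges, we obtain
\begin{equation}\label{eq-skip}
\codeg\D\ge\sum_e w(e)\sk(e)\ge\sum_e\sk(e).
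\end{equation}

Call two vertices \emph{twins} if they form a block. Twins are not adjacent, and exchanging their marks gives another marking of $\D$. Perform these exchanges independently with probability $1/2$, and let $c(e)$ be the expectation of $\sk(e)$. Choose a rooted spanning tree. For each twin $v$ other than the root, let $e_v$ be the first edge of the path from $v$ to the root. These edges are bounded and distinct, and $e_v$ skips the twin of $v$ with probability $1/2$. Put $c'(e)=c(e)-1/2$ if $e$ is one of the $e_v$, and $c'(e)=c(e)$ otherwise. Then $c'\ge0$.

If an edge $e$ and a vertex $u$ form an incompatible block, then $e$ always skips $u$. As $u$ is not a twin, $c'(e)\ge1$.

Suppose that two edges $e,e'$ form an incompatible block. The first vertex marked after them, if it exists, is skipped by at least one of them. So is the last vertex marked before them. If $e$ or $e'$ is bounded, both vertices exist, and $c(e)+c(e')\ge2$. Otherwise at least one exists, and $c'=c$ on both edges. In either case $c'(e)+c'(e')\ge1$.

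Let $N_1$ be the number of incompatible blocks containing an edge, and $N_2$ the number of blocks of twins. Averaging \eqref{eq-skip} gives $\codeg\D\ge N_1+(2N_2-1)/2$. The codegree is an integer, so it is at least $N_1+N_2$.
\end{proof}

\begin{proof}[Proof of theorem \ref{theo-expansion}]
\emph{Step 1: a formula for $b_k$.}
Given $(\D,m)$, consider the blocks $m^{-1}\{2j-1,2j\}$ for $1\le j\le r$. Let $u'_j$ be the factor of the $j$-th block, and $u_j$ the product of $[w(e)]^2$ over its edges. Let $\nu=[w(e)]^2$ if $n$ is odd and marks an edge $e$, and $\nu=1$ otherwise. For $J\subset\{1,\dots,r\}$ put
\[ \mu^J(\D,m)=\nu\prod_{j\in J}(u_j-u_j')\prod_{j\notin J}u'_j . \]
Expanding the first product and applying theorem \ref{theo-mevel}, we see that $\sum_{(\D,m)}\mu^J$ depends only on $|J|$. If $S$ consists of the first $s$ pairs, then $\mu_S=\sum_{J\subset\{s+1,\dots,r\}}\mu^J$. Therefore
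\begin{equation}\label{eq-muJ}
b_k=2^{-k}\sum_{(\D,m)}\mu^J(\D,m),\qquad J=\{1,\dots,k\}.
\end{equation}

\emph{Step 2: positivity and degree.}
Let $\kappa_w=([w]^2-[w]_2)/2$. It is the second elementary symmetric function of the monomials of $[w]$, so it lies in $\N[q^{\pm1}]$ and has degree at most $w-2$. Clearing denominators gives the identity
\[ \frac{[w][w'][w+w']}{[2]}=\frac{[w]^2[w']_2+[w]_2[w']^2}{2}=[w]_2[w']_2+\kappa_w[w']_2+[w]_2\kappa_{w'}, \]
whose first half is in \cite{Mev}. Thus $u_j'\in\N[q^{\pm1}]$, and
\begin{equation}\label{eq-diff}
u_j-u_j'=\begin{cases}
2\kappa_w&\text{for an edge and an adjacent vertex,}\\
[w]^2\kappa_{w'}+\kappa_w[w']^2&\text{for a compatible block of two edges,}\\
u_j&\text{for an incompatible block.}
\end{cases}
\end{equation}
Hence $\mu^J\in\N[q^{\pm1}]$. If $N$ of the first $k$ blocks are incompatible, then $\mu^J$ has degree at most $\deg\D-(k-N)$. By lemma \ref{lem-codeg} this is at most $\gmax-g-k$, which proves (1).

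\emph{Step 3: integrality.}
Let $(\Z/2)^k$ act on the isomorphism classes of marked diagrams as follows. The $j$-th generator exchanges the marks $2j-1$ and $2j$, unless they lie on an edge and an adjacent vertex, in which case it does nothing. The function $\mu^J$ is constant on orbits.

Fix $(\D,m)$. Among its first $k$ blocks, let $p$ be the number made of an edge and an adjacent vertex, and $p'$ the number of compatible blocks made of two edges of equal weight. Let $A$ be the group of automorphisms of $\D$ which preserve each of the first $k$ blocks and fix all other elements. The stabilizer of $(\D,m)$ has order $2^p|A|$, so its orbit contributes $\mu^J/(2^p|A|)$ to \eqref{eq-muJ}. By \eqref{eq-diff}, $\mu^J$ is divisible by $2^{p+p'}$. Let $A_0\subset A$ be the subgroup fixing the edges of the $p'$ blocks above. Its index divides $2^{p'}$, so the contribution is integral if $A_0$ is trivial.

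If $f\in A_0$ fixes a vertex, it fixes all adjacent edges, since otherwise it would exchange the edges of one of those $p'$ blocks. If it fixes an edge, it fixes its endpoints. As $\D$ is connected, a non-trivial $f\in A_0$ fixes no element. It follows that $n=2k$ and that $f$ exchanges the two elements of every block. Then $p=p'=0$, all blocks are incompatible, and $A=\{1,f\}$.

In this situation $\D\to\D'=\D/f$ is a double cover. All sides of $\Delta$ have even length, so $\Delta=2\Delta'$. The quotient is a floor diagram for $(\Delta',g')$ with $1-g=2(1-g')$, marked by the indices of the blocks. The orbit contributes $\frac12\mu_\emptyset(\D')^2$.

Conversely, a marked diagram for $(\Delta',g')$ has no non-trivial automorphism and has $2^{g'}-1$ connected double covers. Ordering the fibres of such a cover gives exactly one orbit of the above kind. Since $g'\ge1$, the number $2^{g'}-1$ is odd. Finally $\mu_\emptyset(\D')(q)^2\equiv\mu_\emptyset(\D')(q^2)$ modulo $2$, and (2) follows.
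\end{proof}

\subsection{Properties of the invariants}

Since $\beta_k$ has degree $k$ in $s$, the first part of the theorem has the following consequence.

\begin{coro}\label{coro-poly}
For all $h$-transverse $\Delta$ and all $g,i\in\N$, the values $\langle G_g(\Delta,s)\rangle_i$ for $0\le s\le r$ are those of a polynomial of degree at most $i$.
\end{coro}

For a partition $\lambda$ of $n$, the Young permutation module $M^\lambda$ is the permutation representation on $\Sym_n/\prod_j\Sym_{\lambda_j}$.

\begin{coro}\label{coro-char}
If $(\Delta,g)$ is not exceptional, there are integers $a_{i,k}$ such that, for all $S$,
\[ \langle G_g(\Delta,S)\rangle_i=\sum_{k\le\min(i,r)}a_{i,k}\tr\big(\sigma_S,M^{(n-k,k)}\big). \]
If $(\Delta,g)$ is exceptional, no graded virtual character takes the value $G_g(\Delta,S)$ at every $\sigma_S$, but some graded virtual character does so whenever $2|S|<n$.
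\end{coro}

\begin{proof}
The number of $k$-subsets fixed by $\sigma_S$ is the coefficient of $t^k$ in
\[ (1+t)^{n-2s}(1+t^2)^s=(1+t)^{n-2r}\sum_j\beta_j(s)\,t^j(1+t^2)^{r-j}. \]
So the characters of the $M^{(n-k,k)}$ and the $\beta_k$ are related by a unitriangular integer matrix. This gives the first assertion.

For a virtual representation, the coefficient \eqref{eq-bk} of its character is the trace of
\[ \prod_{j\le k}\frac{1-(2j-1\;\,2j)}2\ \prod_{j>k}(2j-1\;\,2j). \]
This operator has eigenvalues $0$ and $\pm1$, so its trace is an integer. In the exceptional case $b_r$ is not integral, and no virtual character exists. However, adding $2^{r-1}G_{g'}(\Delta',0)(q^2)$ to the value at $s=r$ makes all the coefficients \eqref{eq-bk} integral.
\end{proof}

\begin{rk}
Non-negativity of the $b_k$ does not by itself give a true representation. For $n=5$ the function $\beta_2$ takes the values $4,0,0$, and no representation of $\Sym_5$ of dimension $4$ has these traces.
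\end{rk}

\section{Representations in the rational case}

Put $v_0=(1,0)$, $v_1=(1,1)$, $v_2=(0,1)$ and $v_{i+3}=-v_i$, with indices modulo $6$. We call a polygon \emph{del Pezzo} if its outward normals are among the $v_i$. Such polygons are $h$-transverse, and they give all ample classes on the five smooth toric del Pezzo surfaces.

\begin{theo}\label{theo-rep}
Let $\Delta$ be a del Pezzo polygon and $n=y(\Delta)-1$. There is a finite-dimensional representation $V_\Delta$ of $\Sym_n\times\SL_2(\mathbb C)$ on which $(\sigma_S,\mathrm{diag}(q^{1/2},q^{-1/2}))$ has trace $G_0(\Delta,S)$ for every pairing $S$. Its restriction to $\Sym_n$ is a direct sum of Young permutation modules.
\end{theo}

We will build a scattering diagram with two kinds of sources: marked points, and one wall coming from infinity. The marked points compute $G_0(\Delta,s)$. A conservation law lets us trade them for the wall, and the wall produces a Schur positive symmetric function.

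\subsection{Scattering at a point}

Let $\Gamma$ be the lattice with basis $(c_i)_{i\in\Z/6}$. For $\gamma=\sum\gamma_ic_i$ put $|\gamma|=\sum\gamma_i$, and call $\bar\gamma=-\sum\gamma_iv_i$ its \emph{velocity}. We work in the quantum torus spanned by monomials $Z^\gamma$, with
\[ Z^\gamma Z^{\gamma'}=q^{\det(\bar\gamma,\bar\gamma')/2}Z^{\gamma+\gamma'}, \]
over a commutative $\Q(q^{1/2})$-algebra. With $\hbar=q^{1/2}-q^{-1/2}$ one has
\begin{equation}\label{eq-bracket}
\hbar^{-1}(Z^\gamma Z^{\gamma'}-Z^{\gamma'}Z^\gamma)=[\det(\bar\gamma,\bar\gamma')]\,Z^{\gamma+\gamma'}.
\end{equation}
Let $\ct(A)$ be the sum of the terms of $A$ with zero velocity. It is central, and $\ct(AB)=\ct(BA)$.

A \emph{wall} is an oriented segment or half-line with a \emph{Hamiltonian} $H$, which is a combination of monomials whose velocities are positive multiples of the direction of the wall. A path crossing it from right to left picks up the factor $e^{H/\hbar}$, and it picks up the inverse in the other direction. Later factors are multiplied on the left. Walls with opposite orientations may share a support, and their factors commute.

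\begin{lem}\label{lem-local}
Suppose given finitely many walls arriving at $0\in\R^2$, an element $\calL^{\rm in}$ with $\ct(\calL^{\rm in})=0$, and a polynomial $\rho$ with $\rho(0)=0$. Assume that the coefficients of the Hamiltonians and of $\calL^{\rm in}$ are power series without constant term in some formal variables. Order by order in these variables, there is a unique way to add walls leaving $0$, and to choose an element $\calL_U$ in each sector $U$, such that:
\begin{enumerate}
\item[(a)] crossing a wall conjugates $\calL_U$ by the factor picked up;
\item[(b)] the product along a counterclockwise loop based in $U$ is $\exp\big((\rho(\calL_U)-\ct\rho(\calL_U))/\hbar\big)$;
\item[(c)] $\ct(\calL_U)=0$, and $Z^\gamma$ has the same coefficient in $\calL_U$ and in $\calL^{\rm in}$ whenever $-\bar\gamma\in\overline U$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U_0$ be the sector containing a fixed irrational direction, and define the other $\calL_U$ by counterclockwise transport from $U_0$. At each order, $\calL_U-\calL_{U_0}$ is determined by lower orders, so (c) determines $\calL_{U_0}$. There is no conflict when $-\bar\gamma$ lies on a wall, since crossing a wall does not change the terms with velocity parallel to it. Next, a bracket has no term of zero velocity, so (b) determines the outgoing Hamiltonians at this order. The resulting product commutes with $\calL_{U_0}$. Hence (a) also holds at the last wall of the loop, and (b) holds in all sectors.
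\end{proof}

We call this the \emph{local solution}. Each of its terms comes from a product of incoming monomials, which we call the factors of the term. If $\rho=0$, the walls do not depend on $\calL^{\rm in}$. In that case, up to terms with three or more factors, incoming walls go straight on, and two incoming wall monomials $Z^\gamma$, $Z^{\gamma'}$ emit $[\,|\det(\bar\gamma,\bar\gamma')|\,]Z^{\gamma+\gamma'}$.

We will use the quantum dilogarithm
\[ \Psi(X)=\exp\sum_{k\ge1}\frac{(-1)^{k-1}X^k}{k(q^{k/2}-q^{-k/2})}. \]
By \eqref{eq-bracket} and the $q$-binomial theorem, crossing a wall with factor $\Psi(Z^\delta)$ in the direction $\bar\gamma$ acts by
\begin{equation}\label{eq-binom}
Z^\gamma\longmapsto\sum_{j=0}^k\frac{[k]!}{[j]!\,[k-j]!}\,Z^{\gamma+j\delta},\qquad k=|\det(\bar\delta,\bar\gamma)| .
\end{equation}

\subsection{Scattering on an affine surface}

Let $\Xi$ be the hexagon with vertices $v_i$, and let $\Sigma_i=[v_i,v_{i+1}]+\R_{\ge0}v_i$. In the strip $\Sigma_i$, the direction $v_i$ is called vertical and upward. Let $\pi_i$ be the linear form with $\pi_i(v_i)=\pi_i(v_{i+1})=1$, and put $\delta_i=c_{i+1}-c_i$. Define compatible shears of $\R^2$ and $\Gamma$ by
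\[ T_i(x)=x+(\pi_i(x)-1)(v_{i+1}-v_i),\qquad T_i(\gamma)=\gamma-\pi_i(\bar\gamma)\delta_i . \]
Note that $T_i(c_i)=c_{i+1}$, that $T_i$ preserves $|\gamma|$, and that it fixes the classes of zero velocity.

The surface $B$ is the union of the seven \emph{cells} $\Xi,\Sigma_0,\dots,\Sigma_5$, where $T_i$ glues $v_{i+1}+\R_{\ge0}v_i\subset\Sigma_i$ to $v_{i+1}+\R_{\ge0}v_{i+1}\subset\Sigma_{i+1}$. We call these half-lines \emph{seams}. We use the following charts and \emph{side walls}.
\begin{itemize}
\item At a point of the open side $(v_i,v_{i+1})$ the chart is $\Xi\cup\Sigma_i$. The side is a wall with factor $\Psi(Z^{\delta_i})$.
\item At $v_{i+1}$ and along its seam the chart is $\Xi\cup T_i\Sigma_i\cup\Sigma_{i+1}$. At $v_{i+1}$, the two sides are incoming walls with factors $\Psi(Z^{-\delta_i})$ and $\Psi(Z^{\delta_{i+1}})$.
\end{itemize}
By the symmetry $j\leftrightarrow k-j$, the rule \eqref{eq-binom} for crossing the side $[v_i,v_{i+1}]$ is the same in both charts. Monomials which do not belong to a side wall are called \emph{ordinary}.

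Let $\varphi$ be the function equal to $0$ on $\Xi$ and to $\pi_i-1$ on $\Sigma_i$. The \emph{order} of $Z^\gamma$ in a cell $\sigma$ is
\[ \ord_\sigma\gamma=2|\gamma|+d\varphi|_\sigma(\bar\gamma). \]
A monomial on a wall or in a sector takes its order in a cell containing that wall or sector. Side monomials have order $0$, and $Z^{c_i}$ has order $1$ in $\Sigma_i$.

Say that $\gamma$ \emph{arrives at $x$ from $\sigma$} if $x-\varepsilon\bar\gamma\in\sigma$ for small $\varepsilon>0$. The order of an incoming monomial is taken in such a cell. In each chart, $\varphi$ is the maximum of its affine pieces. So if $\gamma$ arrives at $x$ from $\sigma$, then for every cell $\sigma'$ containing $x$,
\begin{equation}\label{eq-convex}
\ord_{\sigma'}\gamma\ge\ord_\sigma\gamma,\quad\text{with equality only if $\gamma$ also arrives from $\sigma'$.}
\end{equation}

\begin{lem}\label{lem-order}
Consider a local solution at $x\in B$, with $\rho=0$ if $x\in\partial\Xi$. Assume that its incoming data consist of the side walls at $x$ and of finitely many ordinary monomials of positive order. Let $d\ge1$.
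\begin{enumerate}
\item Incoming monomials of order $>d$ do not affect the terms of order $\le d$. Up to order $d$, an incoming wall monomial of order $d$ only goes straight on, and it disappears if it leaves its cell.
\item Follow the coefficient in $\calL$ of a monomial $Z^\gamma$ of order $d$ along a line of direction $\bar\gamma$ which misses $x$. Its jumps inside the cell, and its value on entering the cell, are given by \textup{(a)} in terms of monomials of order $<d$.
\item All ordinary terms have positive order, and only finitely many have order $\le d$.
\end{enumerate}
\end{lem}

Here the formal variables are the coefficients of the ordinary incoming monomials, and a variable $\epsilon$ inserted in the side walls as $\Psi(\epsilon Z^\delta)$. By (3), after truncating at order $d$ we may specialize the former and set $\epsilon=1$. We do so from now on.

\begin{proof}
By \eqref{eq-convex}, the order of a term is at least the sum of the orders of its factors. Equality requires all of them to arrive from the cell containing the term. This gives the first half of (1), and the positivity of the order of any term with an ordinary factor. At a vertex of $\Xi$, take the two side velocities as a basis. Then $\varphi=\max(0,x_1,x_2)$, and an outgoing wall monomial has order
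\begin{equation}\label{eq-vertex}
2|\gamma|+\max(0,\bar\gamma_1,\bar\gamma_2).
\end{equation}
So the walls emitted there by the side walls alone also have positive order. Assertion (2) follows, since crossing into a new cell strictly raises the order.

Consider a term of order $d$ having an incoming wall monomial $Z^\gamma$ of order $d$ as a factor. It has no other ordinary factor, so it lies on an outgoing wall. All its factors arrive from a cell containing this wall, so this cell contains a segment with $x$ in its interior. This is impossible at a vertex of $\Xi$. On an open side it forces $Z^\gamma$ to commute with the side wall. Hence the term is $Z^\gamma$ itself, which proves (1).

A term of order $\le d$ has at most $d$ ordinary factors. It remains to bound the number of side factors. For walls leaving a vertex, \eqref{eq-vertex} does so.

At a point of the open side $(v_i,v_{i+1})$, let $g_0$ and $g_1$ be the products along half-loops from one half of the side to the other, in $\Xi$ and in $\Sigma_i$ respectively. Ordinary walls along the side are included in $g_0$. Condition (b) says that $\log g_1$ is obtained from $\log g_0$ by crossing the side wall. We grade by the number of ordinary factors and argue by induction. In each grade, up to finitely many terms and up to signs, $\log g_1$ consists of the outgoing terms with $\pi_i>0$, and $\log g_0$ of those with $\pi_i\le0$. So the part of $\log g_0$ with $\pi_i>0$ is finite. By \eqref{eq-binom} the same part of $\log g_1$ is finite. Crossing in the other direction treats $\pi_i\le0$.

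Finiteness for $\calL$ now follows by induction on the order, from (c), (2) and \eqref{eq-binom}.
\end{proof}

Fix distinct points $P_1,\dots,P_l$ in the interior of $\Xi$, and integers $k_j\in\{1,2\}$. Fix an irrational $\theta\in(0,1)$, and let $\ell\subset\Sigma_0$ be the vertical half-line above $v_0+\theta(v_1-v_0)$, oriented downward. Our coefficients are polynomials in variables $t_1,\dots,t_l$ and $\tau_1,\tau_2,\dots$

\begin{prop}\label{prop-diagram}
For every $d$ there exist finitely many ordinary walls in $B$, and a function $\calL$ which is locally constant off these walls and the boundaries of the cells, with the following properties. All their monomials have order between $1$ and $d$. Moreover:
\begin{enumerate}
\item[(A)] near each point $x$, they form the truncation at order $d$ of a local solution as in lemma \ref{lem-order}, with $\rho(X)=t_jX^{k_j}/[k_j]$ if $x=P_j$, and $\rho=0$ otherwise;
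\item[(B)] far up in $\Sigma_i$ all velocities are vertical, and the downward part of $\calL$ is $Z^{c_i}$. The only wall coming from infinity lies on $\ell$, with Hamiltonian $\sum_{k\le d}\tau_kZ^{kc_0}/[k]$.
\end{enumerate}
\end{prop}

\begin{proof}
We start with no ordinary monomial and add the terms of order $d=1,2,\dots$ in turn. Subdivide the cells into finitely many convex pieces along the walls already built. The vertices of the subdivision, among which we include the $P_j$ and the endpoints of the walls, are called \emph{joints}.

\emph{The function $\calL$.} Let $\bar\gamma\ne0$ and $\ord_\sigma\gamma=d$. Along each line of direction $\bar\gamma$ in $\sigma$ which avoids the joints, define the coefficient of $Z^\gamma$ by the rule of lemma \ref{lem-order}(2). If the line comes from infinity, its initial value is given by (B). The result is piecewise constant, and non-zero for finitely many $\gamma$.

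We check that this coefficient agrees with a local solution near each point $x$. If $\gamma$ does not arrive at $x$ from $\sigma$, both are computed from lower orders by the same rule, so they agree. Suppose that $\gamma$ arrives from $\sigma$, and that just before $x$ the coefficient is the same on both sides of the line $x+\R\bar\gamma$. Take this value as its coefficient in $\calL^{\rm in}$. Again both functions obey the same rule, so they agree near $x$.

In both cases, (a) shows that just after $x$ the coefficient is the same on both sides of the line. The supposition therefore propagates along the line, from its entry into $\sigma$ or from infinity. The same argument applies to a line along a side or a seam, whose two sides lie in different cells. Such a line starts at a vertex of $\Xi$, where $\gamma$ arrives from the third cell, or at infinity, where the values match because $T_i(c_i)=c_{i+1}$.

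\emph{The walls.} At each joint, take the local solution for the incoming data built so far. Extend its outgoing wall monomials of order $d$ in straight lines until they leave their cell. Add $\tau_dZ^{dc_0}/[d]$ along $\ell$. By lemma \ref{lem-order}(1), property (A) now holds everywhere.

\emph{At infinity.} By induction, new terms with non-vertical velocity are created only at bounded height. They leave their strip after a bounded distance, so (B) holds.
\end{proof}

The construction commutes with specializing the variables. At $t=0$ it does not involve the $P_j$.

\subsection{Link with the Göttsche-Schroeter invariants}

Let $\gamma_\Delta=\sum n_ic_i$, where $n_i$ is the lattice length of the side of $\Delta$ with normal $v_i$. Then $\bar\gamma_\Delta=0$ and $|\gamma_\Delta|=n+1$. We take $d=2(n+1)$, and compute all values of $\ct$ modulo monomials of order $>d$. Orders are non-negative and additive in each cell, so the truncation in (A) does not affect these values.

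Far up in $\Sigma_i$ we have
\[ \calL=Z^{c_i}+\sum_{k\ge1}A_kZ^{-kc_i}, \]
where the $A_k$ have zero velocity. They are the same throughout the far region, because vertical monomials commute. By (a), $\ct(\calL^{k+1})$ is constant on $B$. Computing it far up gives
\begin{equation}\label{eq-ct}
\ct(\calL^{k+1})=(k+1)A_k\qquad\text{for }k=1,2 .
\end{equation}
Define $\Phi=\sum\ct(Z^{c_i}H)$, where the sum runs over the walls going to infinity, $H$ is the Hamiltonian of the wall, and $\Sigma_i$ is a strip containing it.

\begin{prop}\label{prop-stokes}
The element $F=\Phi-\sum_jk_jt_jA_{k_j}/[k_j]$ satisfies
\[ \frac{\partial F}{\partial t_j}=\frac{A_{k_j}}{[k_j]}=\frac{\partial F}{\partial\tau_{k_j}} . \]
\end{prop}

\begin{proof}
Let $\partial$ be one of these derivations. Cut the walls at the joints, and give each piece the \emph{current} $\ct(\calL\,\partial H)$. By (a) it is the same on both sides of the wall. Side walls carry no current.

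Let $M$ be the product in (b) at a point $x$. We compute $\hbar\ct(\calL_UM^{-1}\partial M)$ in two ways. By the Leibniz rule and (a), it is the outgoing current minus the incoming current at $x$. By (b), it is $\ct(\calL_U\,\partial(\rho(\calL_U)))$, since $\rho(\calL_U)$ commutes with $\calL_U$ and $\ct(\calL_U)=0$. This vanishes unless $x=P_j$. There, by \eqref{eq-ct}, it equals
\[ \frac{(k_j+1)A_{k_j}\,\partial t_j+k_jt_j\,\partial A_{k_j}}{[k_j]} . \]
Sum over all joints. The currents of bounded pieces cancel. The current going to infinity is $\partial\Phi$, and the current coming from infinity is $\sum_kA_k\,\partial\tau_k/[k]$. Therefore
\[ \partial F=\sum_k\frac{A_k}{[k]}\,\partial\tau_k+\sum_j\frac{A_{k_j}}{[k_j]}\,\partial t_j .\qedhere \]
\end{proof}

Let $\Phi_\Delta(\tau)$ be the coefficient of $Z^{\gamma_\Delta}$ in $\Phi$ at $t=0$. Give $\tau_k$ the degree $k$. At $t=0$ the coefficient of any wall monomial $Z^\gamma$ is homogeneous of degree $|\gamma|$, because this holds for the side walls and for the wall coming from infinity. So $\Phi_\Delta$ is homogeneous of degree $n$.

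\begin{prop}\label{prop-GS}
For $0\le 2s\le n$ one has $\partial_{\tau_1}^{n-2s}\partial_{\tau_2}^s\Phi_\Delta=G_0(\Delta,s)$.
\end{prop}

\begin{proof}
Take $l=n-s$ generic points, with $k_j=2$ for the $s$ double points and $k_j=1$ for the others. Shrink the configuration so that the points, and the vertices of all curves of theorem \ref{theo-trop}, lie in the interior of $\Xi$. By proposition \ref{prop-stokes} and \eqref{eq-ct}, the left-hand side is the coefficient of $t_1\cdots t_{l-1}Z^{\gamma_\Delta}$ in
\begin{equation}\label{eq-root}
\frac{\ct(\calL^{k_l+1})}{(k_l+1)[k_l]}\qquad\text{at }\tau=0,\ t_l=0 .
\end{equation}
We evaluate $\calL$ at $P_l$, and we may impose $t_j^2=0$.

\emph{Step 1: what enters the hexagon.}
We claim that every ordinary wall monomial outside the interior of $\Xi$ has $d\varphi(\bar\gamma)\ge1$. We use induction on the order. At a point outside $\Xi$, the property passes from incoming to outgoing monomials by \eqref{eq-convex}. At a point of $\partial\Xi$, the ordinary incoming wall monomials come from the interior of $\Xi$, by induction. On the open side $(v_i,v_{i+1})$ they thus have $\pi_i\ge1$. At a vertex their velocities lie in the cone spanned by the two side velocities, on which $\varphi$ is positive. This proves the claim.

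It follows by induction that the only term of $\calL$ in $\Sigma_i$ with $d\varphi<0$ is $Z^{c_i}$. Indeed, by lemma \ref{lem-order}(2), any other such term would come from a term of lower order with $d\varphi\le-2$.

So no wall enters $\Xi$, and by \eqref{eq-binom} the part of $\calL$ entering through $[v_i,v_{i+1}]$ is $Z^{c_i}+Z^{c_{i+1}}$. In other words, $Z^{c_i}$ enters with coefficient $1$ along every line of direction $-v_i$, and nothing else enters.

\emph{Step 2: expansion in trees.}
Define trees in $\Xi$, oriented toward a final edge, by the following rules. Each $P_j$ may be used at most once, and velocities add at each vertex.
\begin{itemize}
\item A \emph{free} tree is a half-line coming from infinity with velocity $-v_i$, or is obtained by merging a free tree with a rigid tree.
\item A \emph{rigid} tree is obtained by merging $k_j$ free trees at $P_j$, or by merging two rigid trees.
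\end{itemize}
For each combinatorial type, the line carrying the final edge of a rigid tree depends linearly on the points it uses, and is translated along with them. By genericity, two rigid trees using disjoint sets of points have no overlapping final edges, and three have no concurrent final edges. Moreover $P_j$ lies on no rigid tree which does not use it.

Modulo the $t_j^2$, only three things can therefore happen in the interior of $\Xi$. Two wall monomials merge, with the factor $[\,|\det|\,]$. A monomial of $\calL$ absorbs a wall monomial, with the same factor by \eqref{eq-bracket}. The point $P_j$ emits the terms of $t_j\calL^{k_j}/[k_j]$, where $\calL$ is computed at $t_j=0$. Thus the Hamiltonians are sums over rigid trees, and $\calL$ at a generic point is the sum over the free trees ending there.

At a double point, the two orders of the factors in $\calL^2$ give $(q^{a_V/2}+q^{-a_V/2})/[2]$. If the two trees coincide, we get half of this, in accordance with the automorphism exchanging them. Likewise \eqref{eq-root} glues $k_l+1$ free trees at $P_l$, with the factor $1$ if $k_l=1$ and the factor above if $k_l=2$.

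The result is a curve counted in theorem \ref{theo-trop}, with its multiplicity. Conversely, orient such a curve toward $P_l$. Each component of the complement of the marked points contains one end. The path from this end to the exit of the component is made of final edges of free trees, and the other edges are final edges of rigid trees. So every curve is obtained exactly once.
\end{proof}

\subsection{Positivity}

Let $\Lambda$ be the ring of symmetric functions, with its power sums $p_k$, elementary functions $e_k$ and Schur functions $s_\lambda$. Give $\Lambda\otimes\Q(q^{1/2})$ the Adams operations
\[ \psi^k(p_j)=p_{kj},\qquad\psi^k(q^{1/2})=(-1)^{k-1}q^{k/2}. \]
Let $R_+$ be the set of combinations of the $[j]s_\lambda$, $j\ge1$, with coefficients in $\N$. These are the characters of polynomial functors with values in representations of $\SL_2$. The signs in $\psi^k$ amount to declaring odd the vectors on which $-1\in\SL_2$ acts by $-1$. Hence $R_+$ is closed under sums, products, and the Schur operations defined by the $\psi^k$. Put
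\[ \EE(\Omega Z^\gamma)=\exp\sum_{k\ge1}\frac1k\,\psi^k(\Omega/\hbar)\,Z^{k\gamma}, \]
so that $\Psi(Z^\delta)=\EE(Z^\delta)$.

We recall the theorem of Davison and Meinhardt, in the case of zero potential. Consider a quiver with Euler form $\chi$, and a slope stability condition such that $\chi$ is symmetric on the dimension vectors of each slope. Let $\M_e^{ss}$ and $M_e$ be the stack and the coarse space of semistable representations of dimension $e$. Shift all cohomology by the dimension, so that it starts in degree $-\dim$. Put $I_e=IH^*(M_e)$ if stable representations of dimension $e$ exist, and $I_e=0$ otherwise.

\begin{theo}[{\cite[theorems A and C, and section 1.6]{DMe}}]\label{theo-DM}
For each slope, the cohomological Hall algebra $\bigoplus_eH^*(\M_e^{ss})$ has a canonical perverse filtration. Its associated graded algebra is freely generated by canonically embedded spaces $I_e\otimes\Q[u]$, subject only to the rule $ab=(-1)^{\chi(e,e')}ba$ for $a,b$ of dimensions $e,e'$. Here $u^j$ has degree $2j+1$, and $u$ acts by the first Chern class of the determinant bundle.
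\end{theo}

\begin{lem}\label{lem-positive}
Let $\bar\gamma_1,\dots,\bar\gamma_N$ lie in an open half-plane, and let $\Omega_1,\dots,\Omega_N\in R_+$. In the local solution with $\rho=0$ and incoming factors $\EE(\Omega_jZ^{\gamma_j})$, every outgoing factor is a product of elements $\EE(\Omega Z^\gamma)$ with $\Omega\in R_+$.
\end{lem}

\begin{proof}
Condition (b) says that the product of the incoming factors, written from left to right in counterclockwise order, equals the product of the outgoing factors in clockwise order. We first take for $\Omega_j$ the first power sum $X_j$ of an independent alphabet.

For $\mathbf d\in\N^N$, let $Q_{\mathbf d}$ be the quiver with $d_j$ vertices of colour $j$, and with $\max(0,\det(\bar\gamma_i,\bar\gamma_j))$ arrows from each vertex of colour $i$ to each vertex of colour $j$. It is acyclic. Let $\M_{\mathbf d}$ be the stack of its representations of dimension $1$ at every vertex. The group $\Sym_{\mathbf d}=\prod\Sym_{d_j}$ acts on it. For a graded representation $W$ of $\Sym_{\mathbf d}$ put
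\[ \ch W=\sum_kq^{-k/2}\,\mathrm{Frob}(W^k\otimes\sgn), \]
where $\mathrm{Frob}$ is the Frobenius characteristic in our $N$ alphabets. Write $Z^{\mathbf d}$ for $Z^{\sum d_j\gamma_j}$.

The cohomology of $\M_{\mathbf d}$ is a polynomial ring with one generator for each vertex, and $\dim\M_{\mathbf d}$ is the number of arrows minus the number of vertices. Since $1/\hbar=q^{-1/2}+q^{-3/2}+\cdots$, we get
\[ \sum_{\mathbf d}\ch H^*(\M_{\mathbf d})\,Z^{\mathbf d}=\prod_j\EE(X_jZ^{\gamma_j}), \]
with the factors in counterclockwise order.

Define the slope of a set $I$ of vertices as the direction of its total velocity $\bar I$, increasing clockwise. If $a(I,J)$ counts the arrows from $I$ to $J$, then $a(I,J)-a(J,I)=\det(\bar I,\bar J)$. So theorem \ref{theo-DM} applies.

The Harder-Narasimhan strata of $\M_{\mathbf d}$ are indexed by partitions $(I_1,I_2,\dots)$ of the vertices with decreasing slopes. Such a stratum has codimension $\sum_{i<j}a(I_i,I_j)$, and has the cohomology of the product of the semistable stacks of its parts. The Gysin sequences break into short exact sequences by the Atiyah-Bott argument, see also \cite[theorem B]{DMe}. In particular $H^*(\M^{ss}_{\mathbf d})$ lives in degrees of the parity of $\dim\M_{\mathbf d}$. The group $\Sym_{\mathbf d}$ permutes the strata and their Thom classes. After the shifts, a stratum carries the factor $q^{\sum_{i<j}\det(\bar I_j,\bar I_i)/2}$. Hence the series above is the product, in clockwise order of the slopes, of the series
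\begin{equation}\label{eq-ss}
1+\sum_{\mathbf d\text{ of given slope}}\ch H^*(\M^{ss}_{\mathbf d})\,Z^{\mathbf d}.
\end{equation}
These are therefore the outgoing factors.

The structures in theorem \ref{theo-DM} are preserved by isomorphisms of quivers respecting the stability. So, as a representation of $\Sym_{\mathbf d}$, the space $H^*(\M_{\mathbf d}^{ss})$ is a sum over the unordered partitions of the vertices into parts of equal slope. The summand is the tensor product of the spaces $I_{\mathbf e}\otimes\Q[u]$, where $\mathbf e$ counts the colours in a part.

Exchanging two parts with the same $\mathbf e$ produces the sign $(-1)^{\#\text{arrows of }Q_{\mathbf e}}$ in the Hall algebra, and the sign $(-1)^{\#\text{vertices of }Q_{\mathbf e}}$ in $\sgn$. Their product is $(-1)^{\dim\M_{\mathbf e}}$, which is the Koszul sign. Thus \eqref{eq-ss} equals $\prod_{\mathbf e}\EE(\ch I_{\mathbf e}\,Z^{\mathbf e})$.

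As $Q_{\mathbf e}$ is acyclic, $M_{\mathbf e}$ is projective. Hard Lefschetz for an $\Sym_{\mathbf e}$-invariant ample class shows that $\ch I_{\mathbf e}$ is a combination of products $[k]\prod_js_{\lambda_j}(X_j)$ with coefficients in $\N$. The plethystic substitution $X_j\mapsto\Omega_j$ sends it into $R_+$.
\end{proof}

\begin{proof}[Proof of theorem \ref{theo-rep}]
Set $t=0$ and $\tau_k=(-1)^{k-1}p_k/k$. The wall coming from infinity then has the factor $\EE(p_1Z^{c_0})$, truncated at order $d$.

\emph{Step 1: at each point, the incoming walls have velocities in an open half-plane.}
Let $\eta:\R\to\Q$ be $\Q$-linear with $\eta(1)=0$ and $\eta(\theta)=1$, and apply it to coordinates. Every wall monomial $Z^\gamma$ at a point $x$ satisfies
\[ |\gamma|=\det(\eta(x),\bar\gamma). \]
Indeed, this holds for the side walls and for the wall coming from infinity. It is preserved by moving along $\bar\gamma$, by adding classes, and by the maps $T_i$. So for a cell $\sigma\ni x$, the order in $\sigma$ of an incoming wall monomial is a linear function of its velocity. By \eqref{eq-convex} this function is positive on ordinary monomials and non-negative on side monomials. It remains to add a small linear form which is positive on the one or two side velocities, if there are any.

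\emph{Step 2: the representation.}
Each ordinary Hamiltonian is, in a unique way, the truncation of $\hbar\log\prod_\gamma\EE(\Omega_\gamma Z^\gamma)$, with $\gamma$ of order between $1$ and $d$. We show that $\Omega_\gamma\in R_+$ by induction on the order $k$ of $\gamma$. At a joint, keep only the side walls and the incoming factors $\EE(\Omega_{\gamma'}Z^{\gamma'})$ with $\gamma'$ of order $<k$. By step 1 and lemma \ref{lem-positive}, they produce outgoing coefficients in $R_+$. By lemma \ref{lem-order}(1), the only effect of the other factors in order $k$ is to add the incoming $\Omega_\gamma$ to the outgoing one. We conclude by following each line through the finitely many joints of its cell.

The velocity of $\gamma_\Delta-c_i$ is primitive, so the coefficient of $Z^{\gamma_\Delta-c_i}$ in a Hamiltonian is $\Omega_{\gamma_\Delta-c_i}$. Hence $\Phi_\Delta\in R_+$. As $\Phi_\Delta$ has degree $n$, it is the Frobenius characteristic of $V_\Delta\otimes\sgn$ for a representation $V_\Delta$ of $\Sym_n\times\SL_2$. By our choice of $\tau_k$, this means that
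\[ \Phi_\Delta=\sum_{(m_k)}\chi_{(m_k)}(q)\prod_k\frac{\tau_k^{m_k}}{m_k!}, \]
where $\chi_{(m_k)}(q)$ is the trace on $V_\Delta$ of $(\sigma,\mathrm{diag}(q^{1/2},q^{-1/2}))$, for $\sigma$ with $m_k$ cycles of length $k$. Proposition \ref{prop-GS} gives the trace formula.

\emph{Step 3: the restriction to $\Sym_n$.}
The Hamiltonians are computed from the initial ones with the bracket \eqref{eq-bracket}, so we may set $q^{1/2}=1$. Consider a wall with primitive direction $u$ and Hamiltonian $\sum a_\gamma Z^\gamma$, where $\bar\gamma=k_\gamma u$. It now acts by
\[ Z^{\gamma'}\longmapsto Z^{\gamma'}f^{\det(u,\bar\gamma')},\qquad f=\exp\sum k_\gamma a_\gamma Z^\gamma. \]
The wall function $f$ is $1+Z^{\pm\delta_i}$ for the side walls, and $\sum_ke_kZ^{kc_0}$ for the wall coming from infinity.

Burcroff, Lee and Mou prove the following \cite[section 1.2]{BLM}. In the consistent completion of any collection of lines in the plane, every coefficient of every wall function is a polynomial with coefficients in $\N$ in the coefficients of the initial wall functions. Use this in place of lemma \ref{lem-positive} in the induction of step 2. It shows that all our wall functions have coefficients in $\N[e_1,e_2,\dots]$ up to order $d$. A monomial of primitive velocity has the same coefficient in $f$ and in the Hamiltonian. So $\Phi_\Delta$ at $q^{1/2}=1$ is a sum of products $e_\lambda=\mathrm{Frob}(M^\lambda\otimes\sgn)$.
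\end{proof}

\section{Examples and questions}

\subsection{Some calculations}

Let $\Delta_d$ be the triangle of plane curves of degree $d$. We write $[j]$ also for the irreducible representation of $\SL_2$ of dimension $j$.

\begin{ex}
For rational quartics one has $n=11$ and $r=5$. The known values of $G_0(\Delta_4,s)$, see \cite{BJP}, give the symmetric Laurent polynomials
\[ b_0=q^3+3q^2+14q+24+\cdots,\quad b_1=q^2+4q+14+\cdots,\quad b_2=q+4+q^{-1},\quad b_3=1, \]
and $b_4=b_5=0$. One representation with the traces of theorem \ref{theo-rep} is
\[ \big([7]+[5]+4[3]+2\big)M^{(11)}+\big([5]+2[3]+3\big)M^{(10,1)}+[3]M^{(9,2)}+M^{(9,1,1)}+M^{(8,3)}. \]
Its dimension is $26+154+165+110+165=620$.
\end{ex}

\begin{ex}
For $d\ge3$ and $g=\gmax-1$, it is computed in \cite{Mev} that $G_g(\Delta_d,s)=\gmax(q+q^{-1})+2d^2-3d+1-2s$. This is the trace on the true representation
\[ \big(\gmax[3]+d^2-3d+1\big)M^{(n)}+M^{(n-1,1)} . \]
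\end{ex}

\begin{ex}
Since $G_1(\Delta_3,0)=1$, the pair $(\Delta_6,1)$ is exceptional. The constant term of $G_1(\Delta_6,s)$ has ninth finite difference congruent to $256$ modulo $512$. It is therefore not given by a virtual character of $\Sym_{18}$. More generally, $(2\Delta',2g'-1)$ is exceptional whenever $\Delta'$ is $h$-transverse with $g'\ge1$ interior lattice points.
\end{ex}

\subsection{Observations and questions}

The proof of theorem \ref{theo-rep} replaces the $n$ point conditions by conditions on $n$ of the $y(\Delta)$ ends of a tropical curve, and one end must stay free. This is possible only in genus $0$. The proof also uses the convexity of $\Xi$, and it gives permutation modules only after forgetting the grading. The following questions remain open.

\begin{quest}\label{quest}
If $(\Delta,g)$ is not exceptional, is $G_g(\Delta,S)$ always the graded trace of $\sigma_S$ on a true representation of $\Sym_n$? For a del Pezzo polygon, is each weight space of $V_\Delta$ a sum of Young permutation modules?
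\end{quest}

\begin{thebibliography}{BRW25}

\bibitem[BG16]{BG} F. Block and L. Göttsche. Refined curve counting with tropical geometry. \emph{Compos. Math.} 152, 2016.

\bibitem[BJP22]{BJP} E. Brugallé and A. Jaramillo Puentes. Polynomiality properties of tropical refined invariants. \emph{Comb. Theory} 2(2), 2022.

\bibitem[BLM25]{BLM} A. Burcroff, K. Lee and L. Mou. Positivity of generalized cluster scattering diagrams. arXiv:2503.03719.

\bibitem[Bou22]{Bou} P. Bousseau. Scattering diagrams, stability conditions, and curve counting on $\mathbb P^2$. \emph{J. Algebraic Geom.} 31, 2022.

\bibitem[BRW25]{BRW} E. Brugallé, J. Rau and K. Wickelgren. Welschinger--Witt invariants. arXiv:2509.04172.

\bibitem[BW25]{BW} C. Bethea and K. Wickelgren. The equivariant degree and an enriched count of rational cubics. Preprint, 2025.

\bibitem[CPS24]{CPS} M. Carl, M. Pumperla and B. Siebert. A tropical view on Landau-Ginzburg models. \emph{Acta Math. Sin.} 40, 2024.

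\bibitem[DMa21]{DMa} B. Davison and T. Mandel. Strong positivity for quantum theta bases of quantum cluster algebras. \emph{Invent. Math.} 226, 2021.

\bibitem[DMe20]{DMe} B. Davison and S. Meinhardt. Cohomological Donaldson-Thomas theory of a quiver with potential and quantum enveloping algebras. \emph{Invent. Math.} 221, 2020.

\bibitem[Gro10]{Gro} M. Gross. Mirror symmetry for $\mathbb P^2$ and tropical geometry. \emph{Adv. Math.} 224, 2010.

\bibitem[GS19]{GS} L. Göttsche and F. Schroeter. Refined broccoli invariants. \emph{J. Algebraic Geom.} 28, 2019.

\bibitem[IM13]{IM} I. Itenberg and G. Mikhalkin. On Block-Göttsche multiplicities for planar tropical curves. \emph{Int. Math. Res. Not.} 2013(23).

\bibitem[KS06]{KS} M. Kontsevich and Y. Soibelman. Affine structures and non-Archimedean analytic spaces. In \emph{The unity of mathematics}, Progr. Math. 244, 2006.

\bibitem[Mév24]{Mev} G. Mével. Combinatorial Göttsche-Schroeter invariants in any genus. arXiv:2411.02312.

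\bibitem[MS21]{MS} D. McDuff and K. Siegel. Counting curves with local tangency constraints. \emph{J. Topol.} 14, 2021.

\bibitem[Ove15]{Ove} P. Overholser. Descendent tropical mirror symmetry for $\mathbb P^2$. Preprint, 2015.

\bibitem[SS24]{SS} E. Shustin and U. Sinichkin. Refined tropical invariants and characteristic numbers. arXiv:2408.08420.

\bibitem[Tan26]{Tan} Q. Tang. A note on universal positivity of rank-two quantum greedy elements. arXiv:2609.37452.

\bibitem[Wel05]{Wel} J.-Y. Welschinger. Invariants of real symplectic 4-manifolds and lower bounds in real enumerative geometry. \emph{Invent. Math.} 162, 2005.

\end{thebibliography}

\end{document}
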